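\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\PResAll}{\textsc{PartialResAll}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{A Greedy Algorithm for Covering a Partial Set of Jobs on a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\PResAll} problem, $n$ jobs of unit demand and $m$ resources with
capacities and costs occupy intervals of a path. The task is to buy copies of
the resources, as cheaply as possible, so that $k$ of the jobs can run. The
main covering theorem of Pal's thesis, obtained with Chakaravarthy, Roy and
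Sabharwal, is an $O(\log(n+m))$-approximation algorithm for this problem. Its
proof passes through mountains, mountain ranges, an auxiliary covering problem
and several dynamic programs. We give a short proof that needs none of these.
Our algorithm repeatedly buys the rectangle of capacity that is cheapest per
job. Its approximation factor is at most $120(1+\ln k)$, which implies the
theorem because $k\le n$. The only outside fact we use is that linear programs
with interval matrices can be solved integrally.
\end{abstract}

\section{Introduction}

Suppose that bandwidth can be leased under various plans, each valid for some
period, and that a prescribed number of jobs must be served. We have to decide
both which jobs to serve and which plans to lease. The two decisions interact,
since one plan can serve many jobs and one job can need several plans. This is
the subject of Chapter~5 of Pal's thesis~\cite{Pal}. We reprove the theorem
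that is designated there as the main result \cite[Theorem~5.1]{Pal}. It is also
the main result of~\cite{CPRS}.

\subsection{Problem definition}

Let $G=(V,E)$ be a path. An \emph{interval} is a nonempty set of consecutive
edges. The input has a set $\cJ$ of $n$ jobs, a set $\cR$ of $m$ resources,
and an integer $k$ with $1\le k\le n$. Job $j$ occupies an interval $I_j$.
Resource $i$ has an interval $I_i$, an integer capacity $w_i\ge1$ and a cost
$c_i\ge0$. We say that a job or resource \emph{contains} the edges of its
interval.

The \emph{profiles} of a set $J$ of jobs and of a multiset $R$ of resources are
\[
 P_J(e)=|\{j\in J: e\in I_j\}|,
 \qquad
 P_R(e)=\sum_{i\in R:\ e\in I_i}w_i .
\]
Copies in $R$ are always treated as distinct elements. We say that $R$
\emph{covers} $J$ if $P_R(e)\ge P_J(e)$ for every edge $e$. The {\PResAll}
problem asks for a pair $(R,J)$ such that $R$ covers $J$, $|J|\ge k$, and the
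cost $c(R)=\sum_{i\in R}c_i$ is minimum. We assume that a feasible pair exists
and write $\opt$ for the minimum cost.

\subsection{Related work}

When all jobs have to be served, Bar-Noy et al.~\cite{BarNoy} give a
$4$-approximation algorithm. Chakaravarthy, Kumar, Roy and
Sabharwal~\cite{CKRS} study a partial version in which the demands belong to
single edges. They show that, at a loss of a factor $16$, every edge can be
served by copies of just one resource. Mondal~\cite{Mondal} later gave a
$12$-approximation algorithm for covering under this restriction.

The only earlier proof of a logarithmic bound for {\PResAll} that we know is
the one in~\cite{CPRS,Pal}. It splits the jobs by length into logarithmically
many \emph{mountain ranges}. One mountain is handled by an exchange argument
and the algorithm of~\cite{BarNoy}. A range is reduced in two steps to a
problem called \emph{Long Short Partial Cover}. That problem is approximated
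by a dynamic program with two tables, which rests on two structural results
from~\cite{CKRS}. A further dynamic program divides $k$ among the ranges.

We instead use the greedy method for set cover, due to
Chv\'atal~\cite{Chvatal} in the weighted case and analyzed for partial cover by
Slav\'ik~\cite{Slavik}. We keep the idea of serving each edge by one resource:
apart from its constant, Lemma~\ref{lem:stacks} below is the result
of~\cite{CKRS} just mentioned (see \cite[Lemma~5.8]{Pal}), and we prove it from
scratch. The proof groups intervals by their bottleneck and looks at the
nearest low edge on each side. Both devices are standard for unsplittable flow
on paths and appear in \cite[Chapter~4]{Pal}. For another reduction of
capacitated covering to $0/1$ covering by grouping and scaling, see~\cite{CGK}.

\subsection{Our contributions}

The new step is Lemma~\ref{lem:box}. It shows that, however complicated a
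solution is, a single rectangle of capacity achieves the same cost per job up
to a constant factor. There are only polynomially many rectangles, so the
greedy method can try them all. The resulting guarantee depends on $k$ alone.

Section~\ref{sec:outline} describes the algorithm and derives the theorem from
two lemmas, which are proved in Sections~\ref{sec:stacks} and~\ref{sec:box}.
Appendix~\ref{sec:online} is independent of the rest. It gives a short proof of
the principal online result of the thesis, a $58$-competitive algorithm for
interval coloring.

\section{Outline of the Main Algorithm}
\label{sec:outline}

Let $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$.

\begin{theorem}
\label{thm:main}
The {\PResAll} problem has a deterministic polynomial-time
$120H_k$-approximation algorithm. Since $H_k\le1+\ln n$, its approximation
factor is $O(\log(n+m))$.
\end{theorem}

We use the following textbook consequence of total unimodularity
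\cite[Chapter~19]{Schrijver}.

\begin{fact}
\label{fact:tu}
Let $A$ be a $0/1$ matrix in which the ones of every column are consecutive,
and let $b$ be an integer vector. A feasible linear program over
$\{x\in[0,1]^N: Ax\ge b\}$ or over $\{x\in[0,1]^N: Ax\le b\}$ has a $0/1$
optimal solution, and one can be found in polynomial time.
\end{fact}

This applies to the incidence matrix of any set of edges (the rows, from left
to right) and any family of intervals (the columns).

\paragraph{Stacks and boxes.}
For a resource $i$ and an integer $h\ge1$, the \emph{stack} $(i,h)$ consists of
$\lceil h/w_i\rceil$ copies of $i$. It has interval $I_i$, \emph{height} $h$
and cost
\[
 c_i(h)=\lceil h/w_i\rceil\,c_i .
\]
The total cost of a family $\cS$ of stacks is denoted by $c(\cS)$.

A \emph{box} $(B,h)$ is an interval $B$ together with an integer $h\ge1$. Its
\emph{price} $\pi(B,h)$ is the least cost of a family of stacks of height $h$
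whose intervals together contain $B$, or $\infty$ if there is no such family. A
set $X$ of jobs \emph{fits} in $(B,h)$ if all its intervals lie inside $B$ and
$P_X(e)\le h$ for every edge $e$. The stacks that attain the price then cover
$X$.

\paragraph{The algorithm.}
Start with no jobs selected and with $q=k$. While $q>0$, do the following.
\begin{enumerate}
\item For every box $(B,h)$ with $h\le k$, find a largest set $X$ of at most
  $q$ unselected jobs that fits in it.
\item Among the boxes with $X\ne\emptyset$, take one that minimizes
  $\pi(B,h)/|X|$.
\item Buy new copies of the stacks that attain its price, select the jobs of
  $X$, and decrease $q$ by $|X|$.
\end{enumerate}

\paragraph{The analysis.}
A family of stacks \emph{dominates} a profile $P$ if every edge $e$ with
$P(e)>0$ lies in a stack of the family whose height is at least $P(e)$. The
next two lemmas are used only in the analysis.

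\begin{lemma}
\label{lem:stacks}
For every multiset $R$ of resources, some family $\cS$ of stacks with
$c(\cS)\le15\,c(R)$ dominates $P_R$.
\end{lemma}

\begin{lemma}
\label{lem:box}
Let $J$ be a nonempty set of jobs and let $\cS$ be a family of stacks that
dominates $P_J$. Then some nonempty set $X\subseteq J$ fits in a box $(B,h)$
with $h\le|J|$ and
\[
 \frac{\pi(B,h)}{|X|}\le 8\cdot\frac{c(\cS)}{|J|}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an optimal solution $(R^*,J^*)$ and consider the start of an iteration.
Exactly $k-q$ jobs have been selected, so $J^*$ contains a set $J$ of $q$
unselected jobs. As $P_J\le P_{R^*}$, Lemma~\ref{lem:stacks} gives a family of
cost at most $15\cdot\opt$ that dominates $P_J$. Lemma~\ref{lem:box} then gives
a box of height at most $q$ and a nonempty subset of $J$ that fits in it, at a
price of at most $120\cdot\opt/q$ per job. Step~1 examines this box and finds a
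set that is at least as large. So if the iteration selects $X$, it pays at most
\[
 120\cdot\opt\cdot\frac{|X|}{q}\ \le\ 120\cdot\opt\cdot\bigl(H_q-H_{q-|X|}\bigr).
\]
These bounds add up to $120H_k\cdot\opt$. The copies bought in an iteration
cover the jobs selected in that iteration. Profiles are additive, so all the
copies together cover all $k$ selected jobs. The running time is bounded below.
\end{proof}

\subsection*{Running time}

After suppressing the vertices at which no interval starts or ends, we have
$|E|\le2(n+m)$. There are at most $k$ iterations, and each examines at most
$k|E|^2$ boxes. The price of a box and a largest set of unselected jobs that
fits in it are given by the $0/1$ optima of
\[
 \min\Bigl\{\sum_i c_i(h)x_i:\ \sum_{i:\,e\in I_i}x_i\ge1\ \ \forall e\in B\Bigr\}
 \quad\text{and}\quad
 \max\Bigl\{\sum_j y_j:\ \sum_{j:\,e\in I_j}y_j\le h\ \ \forall e\in B\Bigr\}.
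\]
Here $i$ ranges over $\cR$, and $j$ ranges over the unselected jobs inside $B$.
Fact~\ref{fact:tu} solves both programs in polynomial time. If the second
returns more than $q$ jobs, we keep any $q$ of them.

\section{From Resources to Stacks: Proof of Lemma~\ref{lem:stacks}}
\label{sec:stacks}

For $i\in R$, let $b_i=\min_{e\in I_i}P_R(e)$. For $h=1,2,4,8,\dots$, put
\[
 E_h=\{e\in E:\ h/2<P_R(e)\le h\},
 \qquad
 R_h=\{i\in R:\ h/8<b_i\le h\}.
\]
Every edge with $P_R(e)>0$ is in one of the sets $E_h$. Every $i\in R$ is in at
most three of the sets $R_h$. It is therefore enough to find, for each $h$,
stacks of height $h$ and total cost at most $5\,c(R_h)$ whose intervals
together contain $E_h$.

Fix $e\in E_h$, and call an edge $f$ \emph{low} if $P_R(f)\le h/8$. A resource
$i\in R$ that contains $e$ has $b_i\le h$. If $i\notin R_h$, then $i$ contains
a low edge, and hence it contains the nearest low edge on the left or on the
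right of $e$. The resources through these (at most two) edges have total
capacity at most $h/4$. Since $P_R(e)>h/2$, we get
\[
 \sum_{i\in R_h:\ e\in I_i}w_i\ \ge\ h/4 .
\]
Give each $i\in R_h$ the weight $x_i=\min\{1,\,4w_i/h\}$. By the last
inequality, the weights of the intervals through any edge of $E_h$ add up to at
least $1$. The cost of this fractional cover of $E_h$ is
\[
 \sum_{i\in R_h}x_i\,c_i(h)\ \le\ \sum_{i\in R_h}\Bigl(\frac{x_ih}{w_i}+x_i\Bigr)c_i
 \ \le\ (4+1)\,c(R_h).
\]
By Fact~\ref{fact:tu}, there is a $0/1$ cover that costs no more. It gives the
required stacks. \qed

\section{From Stacks to One Box: Proof of Lemma~\ref{lem:box}}
\label{sec:box}

We use induction on $|J|$. Let $e$ be an edge at which $P_J$ is largest, and
let $h=P_J(e)$, so that $1\le h\le|J|$. Call a stack of $\cS$ \emph{tall} if
its height is at least $h/4$. By domination, $e$ lies in a tall stack. Let $B$
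be the maximal interval that contains $e$ and has each of its edges in some
tall stack. Let $\cT$ be the family of tall stacks that contain an edge of $B$.
By the maximality of $B$, all of them lie inside $B$.

Raise or lower each stack of $\cT$ to height $h$. For a stack $(i,h')$ with
$h\le4h'$ we have $\lceil h/w_i\rceil\le4\lceil h'/w_i\rceil$. Hence
\begin{equation}
\label{eq:price}
 \pi(B,h)\le4\,c(\cT).
\end{equation}

Let $Y$ be the set of jobs of $J$ that contain an edge of $B$, and let
$X\subseteq Y$ consist of those that lie inside $B$. Then $X$ fits in $(B,h)$,
and $|Y|\ge P_J(e)=h$. Each job of $Y\setminus X$ contains one of the (at most
two) edges just outside $B$. Such an edge lies in no tall stack, so by
domination it is contained in fewer than $h/4$ jobs of $J$. Thus
$|Y\setminus X|\le h/2\le|Y|/2$, that is,
\begin{equation}
\label{eq:count}
 |X|\ge|Y|/2>0.
\end{equation}

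By \eqref{eq:price} and \eqref{eq:count}, $\pi(B,h)/|X|\le8\,c(\cT)/|Y|$. So we
are done if $c(\cT)/|Y|\le c(\cS)/|J|$. This includes the case $Y=J$, and with
it the base case $|J|=1$. Otherwise $J\setminus Y$ is nonempty and
\[
 \frac{c(\cS\setminus\cT)}{|J\setminus Y|}<\frac{c(\cS)}{|J|}.
\]
The jobs of $J\setminus Y$ avoid $B$, while the stacks of $\cT$ lie inside $B$.
Therefore $\cS\setminus\cT$ dominates $P_{J\setminus Y}$, and the induction
hypothesis for $J\setminus Y$ gives the required box. \qed

\section{Conclusion and Open Problems}

We have shown that a greedy choice of boxes approximates {\PResAll} within a
factor $O(\log k)$. We have not tried to optimize the constant. The method
of~\cite{CPRS,Pal} retains one advantage: it gives a constant factor when the
jobs have comparable lengths or form one mountain range.

The logarithm is unavoidable for our algorithm, by the usual example for greedy
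set cover. Take $k$ edges. On the $j$-th edge put one job and one resource of
cost $1/j$, and add a resource of cost $2$ along the whole path. Let all
capacities be $1$. The algorithm selects the jobs one at a time, from the last
to the first, and pays $H_k$, whereas $\opt\le2$. We leave open the question,
raised in~\cite{Pal}, of whether {\PResAll} can be approximated within a
constant factor.

\appendix
\section{The Online Interval Coloring Problem}
\label{sec:online}

Here each edge $e$ of the path has a capacity $u_e$, and requests arrive one at
a time. Request $i$ has an interval $I_i$ and a demand $d_i>0$, and it must be
colored on arrival. In each color, the total demand on an edge $e$ may not
exceed $u_e$. The goal is to use few colors. Under the no-bottleneck assumption
$\max_i d_i\le\min_e u_e$, we may scale so that $d_i\le1\le u_e$. Every
coloring needs at least $r$ colors, where
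$r=\max_e\lceil\sum_{i:\,e\in I_i}d_i/u_e\rceil$ is the \emph{congestion}.

Epstein, Erlebach and Levin~\cite{EEL} gave a $78$-competitive algorithm, and
\cite[Chapter~4]{Pal} gives the bound $58r$. We use the capacity classes of
these works, and the level rule of Kierstead and Trotter~\cite{KT} as adapted
to demands in~\cite{Nar,AFLN}. What changes is that one invariant handles both
small and large demands, so no separate algorithm has to be quoted for the
large ones.

\begin{theorem}
Under the no-bottleneck assumption, the requests can be colored online with at
most $56r$ colors.
\end{theorem}

\begin{proof}
The \emph{class} of an edge $e$ is $\lfloor\log_2u_e\rfloor$, and the class of
a request is the least class of its edges. Put $\sigma_0=1/4$, and
$\sigma_\ell=2^\ell/8$ for $\ell\ge1$. An arriving request $i$ of class $\ell$
gets the least \emph{level} $t\ge1$ that passes the following test: on every
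class-$\ell$ edge of $I_i$, the earlier class-$\ell$ requests of level at most
$t$, together with $i$, have total demand at most $t\sigma_\ell$. An edge of
class $\ell$ carries total demand less than $2^{\ell+1}r$. So levels are at
most $8r$ in class $0$ and at most $16r$ in the other classes.

Let $S$ be the set of requests of class $\ell$ and level $t$. We claim that
\begin{quote}
every $i\in S$ contains an edge $e_i$ on which $S\setminus\{i\}$ has total
demand at most $\sigma_\ell$.
\end{quote}
Let $e_i$ be an edge on which $i$ failed the test for level $t-1$, or any
class-$\ell$ edge of $I_i$ if $t=1$. Let $a$ be the demand on $e_i$ of the
class-$\ell$ requests of level below $t$ that arrived before $i$. Then
$a+d_i\ge(t-1)\sigma_\ell$. Let $D$ be the demand of $S$ on $e_i$. The last
member of $S$ containing $e_i$ arrived no earlier than $i$ and passed the test
for level $t$, so $a+D\le t\sigma_\ell$. Hence $D-d_i\le\sigma_\ell$, as
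claimed.

Call $i\in S$ \emph{small} if $d_i\le\sigma_\ell$, and \emph{large} otherwise.
Mark the edges $e_i$ of the small members. Each marked edge carries demand at
most $2\sigma_\ell$ from $S$. A small member through an edge $e$ contains the
nearest marked edge on one side of $e$ (possibly $e$ itself). So the small
members put demand at most $4\sigma_\ell$ on any edge.

A large member does not contain the edge $e_i$ of any other member $i$. Order
the large members by their edges $e_i$. Two that are not consecutive are
disjoint, because the edge of a member between them separates them. So each
large member meets at most two others, and each edge lies in at most two.

Now reserve the following colors for level $t$. An edge of class $p$ has
capacity at least $2^p$ and is used only by requests of classes $0,\dots,p$.
\begin{itemize}
\item One color for the small requests of all classes. Their demand on an edge
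  of class $p$ is at most $4(\sigma_0+\dots+\sigma_p)=2^p$.
\item One color for the large requests of all classes $\ell\ge1$. Their demand
  on an edge of class $p$ is at most $2p\le2^p$.
\item Three colors for the large requests of class $0$. Each takes a color not
  held by an earlier one that it meets. Each of these colors then puts demand
  at most $1$ on any edge.
\end{itemize}
The number of colors used is at most $16r+16r+3\cdot8r=56r$.
\end{proof}

\end{document}
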